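# A short proof of the complementary set theorems for quaternary code designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukerjee and Tang characterized minimum aberration quaternary code (QC) designs with many factors through the generators that are left out. We give a shorter, self-contained proof, which treats even and odd numbers of factors together and applies to both $2^{2n}$ and $2^{2n-1}$ runs. Its first half is a union bound. Every column of the largest QC design takes the same share of the words of length three, so it is best to delete columns no two of which lie in such a word. Its second half is a single generating function identity, from which both of their criteria can be read off. Neither moment aberration nor complex numbers are needed.

*AMS subject classification:* 62K15.

*Key words and phrases:* Complementary set, generating function, Gray map, minimum aberration, nonregular design, wordlength pattern.

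## 1. Introduction

Two-level fractional factorials are standard tools for screening many factors in few runs, and nonregular fractions often have better projections than regular ones of the same size. Xu and Wong [14] obtained a large family of nonregular fractions as Gray images of quaternary codes (QC). Optimal QC designs of low fractionation were studied in [6, 7, 16], and QC designs were described as parallel flats designs in [11].

Mukerjee and Tang [5] settled the highly fractionated case. They showed that a minimum aberration (MA) QC design must omit an *even* set of generators whenever an even set of the required size exists. They then ranked the even sets by means of a small regular design. To our knowledge, theirs is the only earlier proof. It replaces aberration by moment aberration through a theorem of Xu [12], expands the moments in complex characters, and bounds the number of signed relations among three generators. It then returns to wordlength patterns by way of foldover designs. An odd number of factors requires a second, longer calculation.

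The aim of this article is to prove all four theorems of [5], with their equality cases, more simply. We delete individual columns instead of generators, which makes the parity of the number of factors irrelevant until the last step. The reduction to even sets then becomes a union bound, and their ranking follows by cancelling factors in a product. No outside result is used in the proofs.

The characterization, the notion of an even set and the normal form (7) are due to [5]. Our tools also have precedents. Counting words through a complementary design goes back to [3, 10] for regular designs and to [9] for Hadamard designs. The product formula (3) is a form of the MacWilliams identities, which were applied to complementary designs in [8, 15]. Separating balanced runs from a few exceptional ones is the device of [13] and of Lemma 1 in [5]. Our Lemma 2 parallels results on maximal even regular designs in [1, 2].

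We close this section with the definitions needed. A two-level design $D$ with $q$ factors is a matrix with $q$ columns and entries $\pm1$. For a set $H$ of columns, the *aliasing index* $\rho(H)$ is the absolute value of the mean of their entrywise product. Put $A_0(D)=1$ and

$$
A_k(D)=\sum_{|H|=k}\rho(H)^2,\qquad W_D(t)=\sum_{k\ge 0}A_k(D)t^k .
$$

The MA criterion minimizes $A_1(D),A_2(D),\ldots$ sequentially [9]. This sequence is the *wordlength pattern* (WLP) of $D$.

## 2. Quaternary code designs in $2^{2n}$ runs and any number of factors

### 2.1. Preliminaries

Let $n\ge2$ and $\Delta=Z_4^n$. Let $X$ be the set of vectors in $\Delta$ with an odd entry, and $\Omega$ the set of those whose first odd entry is 1. Then $X$ is the disjoint union of $\Omega$ and $-\Omega$, and $|\Omega|=v=(4^n-2^n)/2$.

Define $\psi$ on $Z_4$ by $\psi(0)=\psi(3)=1$ and $\psi(1)=\psi(2)=-1$, so that the Gray map is $a\mapsto(\psi(-a),\psi(a))$. Each $g\in X$ gives a column

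$$c_g(u)=\psi(u'g),\qquad u\in\Delta,$$

which we identify with $g$. For $T\subset X$, let $D(T)$ be the design with these columns for $g\in T$. Because $\psi(a+2)=-\psi(a)$, every binary vector $y$ satisfies

$$
c_{g+2y}(u)=(-1)^{u'y}c_g(u),\qquad c_g(u+2y)=(-1)^{y'g}c_g(u). \tag{1}
$$

The QC designs of [5] arise as follows. List $\Omega$ in any order as $g_1,\ldots,g_v$, take $s<v$, and put $\bar S=\{g_{s+1},\ldots,g_v\}$.

- For $q=2s$ factors, take $T=\{\pm g_1,\ldots,\pm g_s\}$.
- For $q=2s+1$ factors, add $-g_{s+1}$ to this set. Adding $g_{s+1}$ instead would only reorder the runs and factors.

In either case write $D=D(T)$. The set of deleted columns is $U=X\setminus T$, and its size is

$$
m=2v-q=2p+e,\qquad p=v-s-1, \tag{2}
$$

where $e=2$ if $q$ is even and $e=1$ if $q$ is odd.

Congruence modulo 2 divides $X$ into *classes* of $2^n$ vectors each, with $g$ and $-g$ in the same class. The set $\bar S$ is *even* if it lies in one class, or equivalently if $U$ does. Each class contains $2^{n-1}$ members of $\Omega$, so an even $\bar S$ exists if and only if $v-s\le 2^{n-1}$.

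### 2.2. Words of length three and the complementary set

Draw runs $u$ and $w$ independently and uniformly from $\Delta$, and put $z_g=c_g(u)c_g(w)$. By independence, $\rho(H)^2=\mathbb E\prod_{g\in H}z_g$. Therefore

$$
W_{D(T)}(t)=\mathbb E\prod_{g\in T}(1+tz_g). \tag{3}
$$

Let $x$ be $u-w$ reduced modulo 2. The two rules in (1) give

$$
z_{g+2y}=(-1)^{x'y}z_g, \tag{4}
$$

$$
z_g=(-1)^{y'g}\quad\text{if } u=w+2y. \tag{5}
$$

If $x\ne0$, then (4), applied with $x'y$ odd, shows that *the signs $z_g$ are balanced on every class*. If $x=0$, then (5) shows that *they are constant on every class*. Both halves of the proof rest on this dichotomy.

**Lemma 1.** *Let $f,g\in X$ be distinct. Then $\rho(\{g\})=\rho(\{f,g\})=0$, and*

$$
\sum_{h\in X\setminus\{f,g\}}\rho(\{f,g,h\})^2=
\begin{cases}0,&\text{if $f$ and $g$ are in the same class,}\\ 1,&\text{otherwise.}\end{cases}
$$

Thus $A_1(D)=A_2(D)=0$, as is known from [14], and the first quantity to minimize is $A_3(D)$. In [5] this is done through

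$$
F=3(2^n)\sum_{u\in\Delta_0}\bar\sigma_u^2+\sum_{u\in\Delta}\bar\sigma_u^3,
\qquad \bar\sigma_u=\sum_{g\in U}c_g(u), \tag{6}
$$

where $\Delta_0$ consists of the vectors with all entries even. There $F$ is called $F_3$ or $F_{\mathrm{odd},3}$, according to the parity of $q$.

**Theorem 1.** *For every $\bar S$, and for $q$ even or odd,*

(a) $A_3(D)\ge (v-2^{n-1})(q-4v/3)$;

(b) $F\le 3(2^{2n})m^2$.

*In each part, equality holds if and only if $\bar S$ is even.*

With $m=2(v-s)$ and $m=2(v-s)-1$, part (b) gives Theorems 1 and 3 of [5], respectively. The proof shows that (a) and (b) are the same inequality in different units. Only (a) is needed below.

### 2.3. Identification of MA designs

Suppose that $\bar S$ is even. Its members then have their first odd entry, which equals 1, in a common position $i$. In the matrix $[g_{s+1}\cdots g_v]$, subtract multiples of row $i$ from the other rows so as to clear the rest of the first column, and move row $i$ to the top.

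These operations define an invertible linear map $M$ of $\Delta$ that preserves $X$. Since $c_{Mg}(u)=c_g(M'u)$, they merely permute the runs. We may therefore assume that

$$
[g_{s+1}\cdots g_v]=\begin{bmatrix}1&1&\cdots&1\\ 0&2b_1&\cdots&2b_p\end{bmatrix}, \tag{7}
$$

where $B=[b_1\cdots b_p]$ is an $(n-1)\times p$ binary matrix with distinct nonnull columns. Conversely, every such $B$ gives an even set.

Let $d$ be the regular design generated by $B$. Then $A_k(d)$ counts the sets of $k$ columns of $B$ that sum to zero modulo 2. In particular, $A_0(d)=1$, $A_1(d)=A_2(d)=0$, and $A_k(d)=0$ for $k>p$. Put

$$
P(t)=\sum_{k=0}^{p}A_k(d)(2t)^k(1+t^2)^{p-k},
$$

and write $[Q(t)]_{\mathrm{ev}}=\{Q(t)+Q(-t)\}/2$ for the even part of a polynomial $Q$.

**Lemma 2.** *If $\bar S$ is even, then*

$$
W_D(t)=C(t)+\tfrac12(1-t^2)^{v-m}\big[(1+t)^eP(t)\big]_{\mathrm{ev}}, \tag{8}
$$

*where the power series $C(t)$ does not depend on $B$.*

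Comparing coefficients in (8) gives the main result. Its two parts are Theorems 2 and 4 of [5].

**Theorem 2.** *Let $1\le v-s\le2^{n-1}$. Then $D$ has MA among QC designs with $2^{2n}$ runs and $q$ factors if and only if $\bar S$ is even and $B$ sequentially minimizes, for $r=2,3,\ldots,$*

(a) $A_{2r-1}(d)+A_{2r}(d)$, *when $q=2s$;*

(b) $\displaystyle E_{2r}(d)=\sum_{k=0}^{\min(2r,p)}\binom{p-k}{\lfloor r-k/2\rfloor}2^kA_k(d)$, *when $q=2s+1$.*

**Example 1.** Take $n=4$ and $v-s=5$, as in Example 1 of [5]. Here $v=120$ and $p=4$. The design $d$ has a single word, of length either three or four. Call the resulting QC designs $D_1$ and $D_2$. Their polynomials $P$ differ by $8t^3(1-t)^2$. Hence (8) gives

$$
W_{D_1}(t)-W_{D_2}(t)=
\begin{cases}0,& q=230,\\ -4t^4(1-t^2)^{112},& q=231.\end{cases}
$$

So the two choices tie for 230 factors, and the first is better for 231.

## 3. Quaternary code designs in $2^{2n-1}$ runs

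Let $X_0$ and $\Omega_0$ consist of the members of $X$ and $\Omega$ whose last entry is even, so that $|\Omega_0|=v_0=4^{n-1}-2^{n-1}$. If $T\subset X_0$, then by (1) adding 2 to the last entry of $u$ does not change the run. Keeping one run from each such pair gives a QC design in $2^{2n-1}$ runs with the same WLP [14]. The next result recovers the extension in Section 4 of [5].

**Theorem 3.** *Lemmas 1 and 2 and Theorems 1 and 2 remain true when $X,\Omega,v$ are replaced by $X_0,\Omega_0,v_0$. With this replacement, Theorem 2 characterizes the MA QC designs in $2^{2n-1}$ runs.*

**Example 2.** For 128 runs and 103 factors we have $n=4$ and $v_0=56$. Theorem 1(a) gives the minimum $A_3=48(103-224/3)=1360$, which agrees with the value reported in [5].

## 4. Comparison with regular designs and concluding remarks

The proofs of Theorem 1(a) and of equation (A.3) below do not use the pairing of $g$ with $-g$. They apply to any $m$ columns deleted from one class, and this freedom can lower the aberration.

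Label the vectors $(1,0,\ldots,0)'+2y$ of a class by the binary vectors $y$. By (1), four such columns have aliasing index 1 if their labels form an affine plane, and 0 otherwise. So (A.3) shows that $A_4(D)$ is a constant plus the number of planes contained in $U$.

Consider 256 runs and 228 factors, where $U$ contains all but four of the 16 points of a class. There are 140 planes, with 35 through each point, 7 through each pair and one through each triple. By inclusion and exclusion, $U$ contains 39 planes if the four remaining points form a plane, and 38 otherwise.

In a QC design the remaining points are two pairs $\pm g$, and they do form a plane. Choosing four points that do not leaves $A_3$ unchanged and lowers $A_4$ by one. This takes $A_4$ from 434,057 to 434,056, the values reported in [5] for the MA QC design and the MA regular design, respectively. The new design is not a QC design in the sense of Section 2.1. It is still a projection of $D(X)$, so by [14] its generalized resolution [4] is at least 3.5.

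For $v-s>2^{n-1}$, the bounds in Theorem 1 are strict. Equation (A.1) remains valid there, but we do not determine the MA designs in that range.

## Appendix: Proofs

**Proof of Lemma 1.** If $y'g$ is odd, then replacing $u$ by $u+2y$ changes the sign of $c_g(u)$, by (1). So $c_g$ has mean zero. If $f$ and $g$ are in different classes, the same argument with $y'(f+g)$ odd applies to $c_fc_g$. If $f=g+2y$ with $y\ne0$, then $c_f(u)c_g(u)=(-1)^{u'y}$, which also has mean zero.

In particular $\mathbb Ez_f=\mathbb Ez_g=0$, so the sum in the lemma equals

$$\mathbb E\Big(z_fz_g\sum_{h\in X}z_h\Big).$$

The inner sum vanishes unless $x=0$, an event of probability $2^{-n}$. Given this event, $u=w+2y$ with $y$ uniform, and $z_fz_gz_h=(-1)^{y'(f+g+h)}$ by (5). This has mean 1 if $h\equiv f+g \pmod 2$, and mean 0 otherwise. The number of such $h$ in $X$ is 0 if $f$ and $g$ are in the same class, and $2^n$ otherwise. ∎

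**Proof of Theorem 1.** (a) Give each triple $H\subset X$ the weight $\rho(H)^2$. Every column has $2v-2^n$ columns outside its class. By Lemma 1, the triples through it therefore have total weight $\kappa=v-2^{n-1}$. All triples together have weight $2v\kappa/3$.

Let $\omega_j$ be the total weight of the triples with exactly $j$ members in $U$. Deleting $U$ removes weight $\omega_1+\omega_2+\omega_3$, while $\omega_1+2\omega_2+3\omega_3=m\kappa$. Hence

$$
A_3(D)=\kappa(2v/3-m)+(\omega_2+2\omega_3). \tag{A.1}
$$

The first term is the stated bound, since $m=2v-q$. The second is nonnegative, and vanishes if and only if no triple of positive weight contains two members of $U$. By Lemma 1, this means that $U$ lies in one class.

(b) It suffices to show that $F/4^n=3m^2-6(\omega_2+2\omega_3)$. Let $L$ be the number of unordered pairs in $U$ whose members lie in different classes. Lemma 1 gives $L=\omega_2+3\omega_3$. Since $c_f(2y)c_g(2y)=(-1)^{y'(f+g)}$,

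$$\sum_{u\in\Delta_0}\bar\sigma_u^2=2^n(m^2-2L).$$

For the other sum in (6) we use distance invariance, as in equation (7) of [5]. Checking the four values of $b\in Z_4$ shows that $\psi(a)\psi(b)=\psi((-1)^b(a-b))$. Thus $z_g=\psi((-1)^{w'g}(u-w)'g)$. Apart possibly from $g_{s+1}$, the members of $U$ come in pairs $\pm g$. It follows that

$$\sum_{g\in U}z_g=\bar\sigma_{\eta(u-w)},\qquad \eta=(-1)^{w'g_{s+1}}.$$

For fixed $w$, the vector $\eta(u-w)$ is uniform on $\Delta$. Therefore

$$4^{-n}\sum_{u\in\Delta}\bar\sigma_u^3=\mathbb E\Big(\sum_{g\in U}z_g\Big)^3=6\omega_3,$$

because terms with a repeated index have mean zero. Substitution in (6) gives $F/4^n=3(m^2-2L)+6\omega_3$, as required. ∎

**Proof of Lemma 2.** We work with formal power series in $t$, and write $\simeq$ for equality up to an additive term that does not depend on $B$. Let $\varepsilon=\psi(u_1)\psi(w_1)$ be the value of $z_g$ at $g=(1,0,\ldots,0)'$.

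If $x\neq0$, the signs are balanced, so $\prod_{g\in X}(1+tz_g)=(1-t^2)^v$. Cancel the factors belonging to $U$, using $(1+tz_g)(1-tz_g)=1-t^2$. This gives

$$
\prod_{g\in T}(1+tz_g)=(1-t^2)^{v-m}\prod_{g\in U}(1-tz_g). \tag{A.2}
$$

If $x=0$, then $z_g=\varepsilon$ throughout $U$. The two sides of (A.2) are then

$$(1+\varepsilon t)^{-m}\prod_{g\in X}(1+tz_g)\qquad\text{and}\qquad(1-t^2)^{v-m}(1-\varepsilon t)^m.$$

They need not be equal, but each depends on $U$ only through $m$. Taking expectations and using (3), we obtain

$$
W_D(t)\simeq(1-t^2)^{v-m}\;\mathbb E\prod_{g\in U}(1-tz_g). \tag{A.3}
$$

Write $x=(x_1,\xi')'$. By (4) and (7), we have $z_g=\varepsilon(-1)^{\xi'b_j}$ for $g=(1,2b_j')'$, and $z_{-g}=(-1)^{x_1}z_g$ for every $g\in U$.

If $x_1=1$, each pair $\pm g$ contributes $1-t^2$ to the product in (A.3), so that product does not depend on $B$.

The event $x_1=0$ has probability $1/2$. Given this event, $\varepsilon=(-1)^{(u_1-w_1)/2}$ and $\xi$ are independent and uniform, and the product is

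$$
(1-\varepsilon t)^e\prod_{j=1}^p\big\{1+t^2-2\varepsilon t(-1)^{\xi'b_j}\big\}.
$$

Expand the product over $j$ and average over $\xi$. Only the sets of columns of $B$ with zero sum survive, leaving $(1-\varepsilon t)^eP(-\varepsilon t)$. Averaging over $\varepsilon$ takes the even part, and (8) follows. ∎

**Proof of Theorem 2.** Every candidate has $A_1=A_2=0$, and an even set exists. By Theorem 1(a), an MA design must therefore have $\bar S$ even. The multiplier $\frac12(1-t^2)^{v-m}$ in (8) has a positive constant term. So among even sets, MA is equivalent to sequential minimization of the coefficients of $[(1+t)^eP(t)]_{\mathrm{ev}}$.

(a) Let $e=2$. Writing $(1+t)^2=(1+t^2)+2t$, we find

$$
\big[(1+t)^2P(t)\big]_{\mathrm{ev}}=(1+t^2)^{p+1}+\sum_{r\ge2}\{A_{2r-1}(d)+A_{2r}(d)\}(2t)^{2r}(1+t^2)^{p+1-2r}.
$$

The series $(2t)^{2r}(1+t^2)^{p+1-2r}$ begins with $4^rt^{2r}$. Hence, for two choices of $B$, the first difference in the coefficients has the same sign as the first difference in the sums $A_{2r-1}(d)+A_{2r}(d)$.

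(b) Let $e=1$. By the binomial theorem, the coefficient of $t^{2r}$ in $(1+t)P(t)$ is $E_{2r}(d)$. For $r=0,1$, it does not depend on $B$. ∎

**Proof of Theorem 3.** The preceding arguments use only the following properties of $X$, and $X_0$ has them all.

1. It is a union of classes, including the class of $(1,0,\ldots,0)'$.
2. If two of its members $f,g$ lie in different classes, it contains the class of $f+g$.
3. It is preserved by the row operations leading to (7).

The first two are immediate for $X_0$. For the third, note that $i<n$, so the last row stays in place. The multiple of row $i$ subtracted from it is even, so the parity of the last entry of every vector is unchanged. Finally, passing to half of the runs does not alter the WLP. ∎
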